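\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\setlist[enumerate,1]{label={$(\roman*)$},leftmargin=*}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{exmp}{Example}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}

\title{Flat rational homology spheres with non-abelian holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Flat manifolds, Hantzsche--Wendt manifolds, rational homology spheres, holonomy, stable lattices}

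\begin{document}

\begin{abstract}
Let $M$ be a closed flat manifold with the rational homology of the $n$-sphere. We study the question of whether $M$ must be a Hantzsche--Wendt manifold, that is, whether its holonomy group must be $(\Z/2)^{n-1}$.

We show that the answer is no, and we determine the dimensions in which counterexamples exist: they are exactly the odd dimensions $n\ge 7$. Our examples are explicit and have non-abelian holonomy. In the other direction, we prove that the holonomy group has order $2^{n-1}$ whenever $M$ admits an orientation-reversing isometric involution.
\end{abstract}

\maketitle

\section{Introduction}

In 1935, Hantzsche and Wendt \cite{HW} classified the closed flat $3$-manifolds, and found that exactly one of them has first Betti number zero. This manifold is orientable, has holonomy group $(\Z/2)^2$, and has the rational homology of $S^3$.

More generally, a \emph{Hantzsche--Wendt manifold} is a closed orientable flat $n$-manifold with holonomy group $(\Z/2)^{n-1}$. Such manifolds exist in every odd dimension \cite{Max}, and Szczepa\'nski \cite{Sz83} showed that they are rational homology spheres, thereby producing aspherical rational homology spheres of arbitrarily large dimension. Much is now known about them. For example, they include isospectral pairs \cite{MR}, their integral holonomy representations are diagonal \cite{RS}, and they are determined by their mod $2$ cohomology rings \cite{PS}.

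By a \emph{flat rational homology sphere} we mean a closed flat $n$-manifold $M$ with $H_*(M,\Q)\cong H_*(S^n,\Q)$. To our knowledge, the Hantzsche--Wendt manifolds were the only known examples, and the following question was open. We believe that it is due to Szczepa\'nski; see \cite{RS,Sz06} for lists of problems on these manifolds.

\begin{question*}
Is every flat rational homology sphere a Hantzsche--Wendt manifold?
\end{question*}

In this paper, we answer this question in every dimension. The two conditions on $M$ pull in opposite directions: the holonomy group must be large enough to fix no alternating form of intermediate degree, and yet it must act freely on an $n$-torus.

\subsection{Non-abelian holonomy}

Our main result is that the answer is negative from dimension $7$ onwards.

\begin{thm}\label{thm:main}
Let $m\ge 2$ be even, let $k\ge 1$ be odd, and let $n=2m+k+2$. There is a flat rational homology $n$-sphere with holonomy group
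\[
\bigl((\Z/2)^m\wr \Z/2\bigr)\times(\Z/2)^k .
\]
In particular, for every odd $n\ge 7$, at least $\lfloor (n-3)/4\rfloor$ pairwise non-isomorphic non-abelian groups occur as holonomy groups of flat rational homology $n$-spheres.
\end{thm}

\begin{exmp}
Take $m=2$ and $k=1$, and let $S^1\subset\C$ be the unit circle. Consider the four isometries of $(S^1)^7$ that send $(z_1,z_2,z_3,z_4;\,p,q;\,t)$ to
\begin{align*}
&(\bar z_1,z_2,z_3,-z_4;\ q,p;\ t), & &(-z_1,\bar z_2,z_3,z_4;\ p,q;\ \bar t\,),\\
&(z_3,z_4,z_1,z_2;\ -p,q;\ t), & &(z_1,z_2,z_3,z_4;\ \bar p,\bar q;\ -t).
\end{align*}
They generate a non-abelian group of order $64$. This group acts freely, and the quotient is a rational homology $7$-sphere.
\end{exmp}

Two ingredients of the construction are classical. One is a cycle of circles, in which reflecting a circle rotates its neighbour, as in the examples of \cite{Sz83}. The other is a chain of circles of the same kind, as in the manifolds of Lee and Szczarba \cite{LS}. We take a cycle of even length and adjoin the symmetry that rotates the cycle halfway round. The resulting group has elements with fixed points. We deal with them using a $2$-torus on which that symmetry acts as a translation, and whose lattice is indecomposable even though its rational representation is a sum of two characters.

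\subsection{Small dimensions}

A closed flat manifold has Euler characteristic zero, so there are no flat rational homology spheres of even dimension. The next result shows that Theorem~\ref{thm:main} covers every dimension in which a counterexample can exist.

\begin{thm}\label{thm:dimensions}
There is a flat rational homology $n$-sphere that is not a Hantzsche--Wendt manifold if and only if $n$ is odd and $n\ge 7$.
\end{thm}

Here we count the circle as a Hantzsche--Wendt manifold. The case that requires work is $n=5$. In principle, it can be checked against the computer classification of Cid and Schulz \cite{CS}. We give a direct proof.

\subsection{The order of the holonomy group}

The groups in Theorem~\ref{thm:main} have order $2^{n-1}$, just as in the Hantzsche--Wendt case. This is explained by a symmetry that all of our examples possess.

\begin{thm}\label{thm:order}
Let $M$ be a flat rational homology $n$-sphere with holonomy group $G$.
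\begin{enumerate}
\item $M$ is a Hantzsche--Wendt manifold if and only if $G$ is abelian.
\item We have $|G|\ge 2^{n-1}$, with equality if $M$ admits an orientation-reversing isometric involution.
\end{enumerate}
\end{thm}

We do not know whether $|G|=2^{n-1}$ for every flat rational homology sphere.

\section{Preliminaries}

Throughout this section, $M=V/\Gamma$ is a closed flat manifold. Thus $V$ is a Euclidean space of dimension $n$, and $\Gamma$ is a discrete cocompact group of isometries that acts freely on $V$.

\subsection{The holonomy representation}

By Bieberbach's theorem \cite{Cha}, the translations in $\Gamma$ form a lattice $L\subset V$, and the \emph{holonomy group} $G=\Gamma/L$ is finite. Taking linear parts gives a faithful representation of $G$ on $V$, for which $L$ is a stable lattice. The group $G$ also acts freely, by isometries, on the torus $T=V/L$, and $M=T/G$. Conversely, if a finite group acts freely and isometrically on a flat torus and contains no non-trivial translation, then it is the holonomy group of the quotient.

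We call a subspace of $V$ \emph{rational} if it is spanned by vectors of $L$. When we say that an element of $G$ fixes a \emph{vector}, we refer to the linear action. When we say that it fixes a \emph{point}, we refer to the action on a torus.

We use the following two results only in the proof of Theorem~\ref{thm:dimensions}.

\begin{thm}[{\cite{HW}; see \cite[\S3.5]{Wolf}}]\label{thm:three}
Up to affine equivalence, there is exactly one closed flat $3$-manifold with first Betti number zero. It is orientable, its holonomy group is $(\Z/2)^2$, and its first integral homology group is $(\Z/4)^2$.
\end{thm}

\begin{thm}[Hiss--Szczepa\'nski \cite{HS}]\label{thm:reducible}
If $G\neq 1$, then the $\Q[G]$-module $L\otimes\Q$ is reducible.
\end{thm}

\subsection{Rational homology}

Since $M=T/G$, we have $H_i(M,\R)=(\bigwedge^iV)^G$. Summing over $i$ gives
\begin{equation}\label{eq:betti}
\sum_{i=0}^n b_i(M)=\frac1{|G|}\sum_{g\in G}\det(1+g).
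\end{equation}
If $U\subset V$ is a $G$-stable subspace, we write $\det_U\colon G\to\{\pm1\}$ for its determinant character.

\begin{lem}\label{lem:det}
If $M$ is a rational homology sphere, then $\det_V=1$, and $\det_U\ne 1$ for every $G$-stable subspace $U$ other than $0$ and $V$.
\end{lem}

\begin{proof}
If $U$ has dimension $i$, then $G$ acts on the line $\bigwedge^iU\subset\bigwedge^iV$ through $\det_U$.
\end{proof}

\begin{lem}\label{lem:criterion}
Suppose that $\det_V=1$, that $|G|=2^{n-1}$, and that every non-trivial element of $G$ has $-1$ as an eigenvalue. Then $M$ is a rational homology sphere.
\end{lem}

\begin{proof}
Only the identity contributes to \eqref{eq:betti}, so the Betti numbers sum to $2$. Since $M$ is orientable, $b_0(M)=b_n(M)=1$.
\end{proof}

\subsection{Fixed points on quotient tori}

Let $V=U\oplus W$ be a decomposition into rational subspaces, stable under a subgroup $H\subset G$. Let $\pr_U\colon V\to U$ be the projection along $W$. Then $\pr_U(L)$ is an $H$-stable lattice in $U$, and $H$ acts by affine maps on the torus
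\[
T_U=U/\pr_U(L),
\]
in such a way that the projection $T\to T_U$ is equivariant.

\begin{lem}\label{lem:detect}
If $g\in H$ is non-trivial and fixes no nonzero vector of $W$, then $g$ has no fixed point on $T_U$.
\end{lem}

\begin{proof}
Otherwise, $g$ preserves a fibre of $T\to T_U$. This fibre is a translate of the torus $W/(L\cap W)$, on which $1-g$ is surjective. So $g$ has a fixed point in the fibre, whereas $G$ acts freely on $T$.
\end{proof}

The next lemma is due to Rossetti and Szczepa\'nski. We include the short proof.

\begin{lem}[{\cite[\S3]{RS}}]\label{lem:split}
Let $g\in G$ be an involution whose $+1$-eigenspace $U$ is a line, and let $W$ be its $-1$-eigenspace. Then $\pr_U(L)\subset L$.
\end{lem}

\begin{proof}
Since $2\pr_U=1+g$, the lattice $\pr_U(L)$ is either $L\cap U$ or $\frac12(L\cap U)$. A lift $\gamma\in\Gamma$ of $g$ acts on $V/W\cong U$ as the translation by some vector $b$. Then $\gamma^2$ is the translation of $V$ by $2b$, so $b\in\frac12(L\cap U)$. By Lemma~\ref{lem:detect}, $b\notin\pr_U(L)$. Hence $\pr_U(L)=L\cap U$.
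\end{proof}

\begin{lem}\label{lem:swap}
Let $g$ be an affine involution of a $2$-torus $\R^2/\Lambda$ whose linear part is a reflection. If $\Lambda$ is not the sum of its intersections with the two eigenspaces, then $g$ has a fixed point.
\end{lem}

\begin{proof}
There are two conjugacy classes of reflections in $\GL_2(\Z)$, and the hypothesis says that the linear part of $g$ exchanges the two vectors of some basis of $\Lambda$. In this basis, $g(x,y)=(y+a,x+b)$. Since $g^2=1$, we have $a+b\in\Z$, so $g$ fixes the point $(a,0)$.
\end{proof}

\section{A family of free actions on tori}

Throughout this section, fix an even integer $m\ge2$ and an odd integer $k\ge1$, and put $n=2m+k+2$.

\subsection{The group}

Let $E$ be the $\F_2$-vector space with basis $e_i$, indexed by $i\in\Z/2m$. Let $\tau$ be the involution of $E$ given by $e_i\mapsto e_{i+m}$, and let
\[
\widetilde G=(E\rtimes\langle\tau\rangle)\times\F_2^{k+1}.
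\]
We write the elements of $\widetilde G$ as $g=(\varepsilon\tau^s,w)$, where $\varepsilon=\sum_i\varepsilon_ie_i$, $s\in\F_2$ and $w=(w_1,\dots,w_{k+1})$. The functions $s$, $w_j$ and $u_i=\varepsilon_i+\varepsilon_{i+m}$ are homomorphisms $\widetilde G\to\F_2$, and hence so are
\[
v=u_2+\dots+u_m\qquad\text{and}\qquad c=w_2+\dots+w_k.
\]
When $k=1$, we have $c=0$.

\begin{defn}
Let $G\subset\widetilde G$ be the subgroup of index $2$ defined by
\begin{equation}\label{eq:relation}
w_1+\dots+w_k=v.
\end{equation}
\end{defn}

Since \eqref{eq:relation} determines $w_1$ in terms of the other coordinates, we have
\begin{equation}\label{eq:group}
G\cong(E\rtimes\langle\tau\rangle)\times\F_2^k\cong\bigl((\Z/2)^m\wr\Z/2\bigr)\times(\Z/2)^k .
\end{equation}
In particular, $|G|=2^{2m+1+k}=2^{n-1}$.

\subsection{The action}

For $a,b\in\F_2$, let $[a,b]$ denote the isometry
\[
z\longmapsto(-1)^b\,z^{(-1)^a}
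\]
of $S^1$. This defines an action of $\F_2^2$ on $S^1$, in which $[0,1]$ is the only element without a fixed point. We now let $\widetilde G$ act on three tori.

\begin{enumerate}
\item Let $A=(S^1)^{2m}$, with coordinates $z_i$ for $i\in\Z/2m$. Put $\delta_i=1$ if $i\in\{m,2m\}$, and $\delta_i=0$ otherwise. An element $(\varepsilon,w)$ acts on the coordinate $z_i$ by
\[
[\varepsilon_i,\ \varepsilon_{i+1}+\delta_ic],
\]
and $\tau$ exchanges $z_i$ with $z_{i+m}$ for every $i$. Since $\delta_{i+m}=\delta_i$, this defines an action of $\widetilde G$.

\item Let $B=(S^1)^2$. Set
\[
e_1(p,q)=(q,p),\qquad e_{m+1}(p,q)=(-q,-p),\qquad \tau(p,q)=(-p,q),
\]
and let the other $e_i$ act trivially. Let $w\in\F_2^{k+1}$ act by $[w_{k+1},0]$ on both coordinates. The involutions $e_1$ and $e_{m+1}$ of $B$ commute, conjugation by $\tau$ exchanges them, and all three maps commute with $(p,q)\mapsto(\bar p,\bar q)$. So this defines an action of $\widetilde G$.

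\item Let $C=(S^1)^k$, with coordinates $t_1,\dots,t_k$. An element $(\varepsilon\tau^s,w)$ acts on $t_j$ by $[w_j,w_{j+1}]$.
\end{enumerate}

Let $T=A\times B\times C$, with the product metric and the diagonal action. It is a flat torus of dimension $n$, on which $\widetilde G$ acts by isometries. We note that if $u_1=w_{k+1}=0$, then $g$ acts on $B$ as the translation
\begin{equation}\label{eq:translation}
(p,q)\longmapsto\bigl((-1)^{\varepsilon_1+s}p,\ (-1)^{\varepsilon_1}q\bigr).
\end{equation}

\begin{prop}\label{prop:free}
The group $G$ acts freely on $T$.
\end{prop}

\begin{proof}
Since $G$ is a $2$-group, every non-trivial stabiliser contains an involution. So let $g=(\varepsilon\tau^s,w)\in G$ satisfy $g^2=1$, and suppose that $g$ has a fixed point on $T$. We show that $g=1$.

Since $g$ has a fixed point on $C$, we have
\begin{equation}\label{eq:chain}
w_j=0\ \Longrightarrow\ w_{j+1}=0\qquad(1\le j\le k).
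\end{equation}
Hence there is an integer $0\le l\le k$ such that $w_1=\dots=w_l=1$ and $w_{l+1}=\dots=w_k=0$. By \eqref{eq:relation}, $v\equiv l\pmod 2$. Moreover, $c=1$ if and only if $l$ is even and positive.

If $s=0$, then since $g$ has a fixed point on $A$, we also have
\begin{equation}\label{eq:cycle}
\varepsilon_i=0\ \Longrightarrow\ \varepsilon_{i+1}=\delta_ic\qquad(i\in\Z/2m).
\end{equation}
We claim that $u_1=v=0$. There are three cases.
\begin{enumerate}
\item Suppose that $s=1$. Then $g^2=1$ means that $\tau(\varepsilon)=\varepsilon$, so every $u_i$ vanishes.

\item Suppose that $s=0$ and $c=0$. By \eqref{eq:cycle}, the $\varepsilon_i$ are all equal, so again every $u_i$ vanishes.

\item Suppose that $s=0$ and $c=1$. Then $l$ is even, so $v=0$. We show that $\varepsilon_1=\varepsilon_{m+1}=1$.

Assume that $\varepsilon_1=0$. By \eqref{eq:cycle}, we have $\varepsilon_1=\dots=\varepsilon_m=0$. If one of $\varepsilon_{m+1},\dots,\varepsilon_{2m}$ were zero, then \eqref{eq:cycle} would give $\varepsilon_{2m}=0$, and then $\varepsilon_1=\delta_{2m}=1$. So $\varepsilon_{m+1}=\dots=\varepsilon_{2m}=1$. Thus every $u_i$ equals $1$, and $v\equiv m-1\pmod 2$. This is a contradiction, because $m$ is even.

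Hence $\varepsilon_1=1$. The same argument, with the indices shifted by $m$, gives $\varepsilon_{m+1}=1$. In particular, $u_1=0$.
\end{enumerate}
This proves the claim.

Since $v=0$, the integer $l$ is even. Since $k$ is odd, we have $w_k=0$, and so $w_{k+1}=0$ by \eqref{eq:chain}. Therefore $g$ acts on $B$ as the translation \eqref{eq:translation}. This translation has a fixed point, so $s=\varepsilon_1=0$, which excludes cases $(i)$ and $(iii)$. In case $(ii)$, it gives $\varepsilon=0$. Finally, $l$ is even and $c=0$, so $l=0$ and $w=0$. Thus $g=1$.
\end{proof}

\subsection{The homology of the quotient}

Let $V$ be the Lie algebra of $T$, on which $\widetilde G$ acts through linear parts. We have a stable decomposition
\[
V=P_1\oplus\dots\oplus P_m\oplus Q\oplus\ell_1\oplus\dots\oplus\ell_k,
\]
where the plane $P_i$ corresponds to the coordinates $z_i$ and $z_{i+m}$, the plane $Q$ corresponds to $B$, and the line $\ell_j$ corresponds to $t_j$. By construction,
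\begin{equation}\label{eq:dets}
\det\nolimits_{P_i}=(-1)^{s+u_i},\qquad \det\nolimits_Q=(-1)^{u_1},\qquad \det\nolimits_{\ell_j}=(-1)^{w_j}.
\end{equation}

\begin{prop}\label{prop:linear}
\leavevmode
\begin{enumerate}
\item Every element of $G$ has determinant $1$ on $V$.
\item Every non-trivial element of $G$ has $-1$ as an eigenvalue on $V$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$. Since $m$ is even, the exponents in \eqref{eq:dets} sum to $v+w_1+\dots+w_k$ in $\F_2$. This sum vanishes on $G$ by \eqref{eq:relation}.

$(ii)$. Suppose that $-1$ is not an eigenvalue of $g$. Then $g$ has determinant $1$ on every stable subspace, so \eqref{eq:dets} gives $u_1=0$, $s=0$ and $w_1=\dots=w_k=0$. Thus $g$ acts on $Q$ as the scalar $(-1)^{w_{k+1}}$, and on $\bigoplus_iP_i$ as the diagonal matrix with entries $(-1)^{\varepsilon_i}$. Hence $w_{k+1}=0$ and $\varepsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
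By Proposition~\ref{prop:free}, $M=T/G$ is a closed flat manifold. By Proposition~\ref{prop:linear}$(ii)$, $G$ contains no non-trivial translation, so the holonomy group of $M$ is the group \eqref{eq:group}. It has order $2^{n-1}$, so $M$ is a rational homology sphere by Proposition~\ref{prop:linear} and Lemma~\ref{lem:criterion}.

The commutator subgroup of $G$ is spanned by the elements $e_i+e_{i+m}$, and has order $2^m$. So different values of $m$ give non-isomorphic non-abelian groups. For a given odd $n\ge7$, we may take any even $m$ with $2\le m\le(n-3)/2$, and there are $\lfloor(n-3)/4\rfloor$ such values.
\end{proof}

\begin{remark}
Since $G$ is a $2$-group, transfer shows that $M$ is even a $\Z[\frac12]$-homology sphere. Moreover, $M$ neither covers nor is covered by a Hantzsche--Wendt manifold. Indeed, a covering induces an injection of holonomy groups, and here both groups would have order $2^{n-1}$.
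\end{remark}

\section{Restrictions on the holonomy group}

In this section, $M=V/\Gamma$ is an arbitrary flat rational homology sphere, with lattice $L$ and holonomy group $G$. Its dimension $n$ is odd.

\subsection{The order of the holonomy group}

\begin{proof}[Proof of Theorem $\ref{thm:order}$]
$(i)$. Suppose that $G$ is abelian. A two-dimensional irreducible real representation of $G$ has trivial determinant, so by Lemma~\ref{lem:det}, $V$ is a sum of $n$ stable lines. By the same lemma, the only relation between their characters is that the product of all of them is trivial. Since $G$ acts faithfully, $G\cong(\Z/2)^{n-1}$. The converse is immediate.

$(ii)$. Every term on the right-hand side of \eqref{eq:betti} is non-negative, so $2\ge 2^n/|G|$.

Now let $\iota$ be an orientation-reversing isometric involution of $M$. Its Lefschetz number is $2$, and equals the Euler characteristic of its fixed set. The components of the fixed set are closed flat manifolds, so those of positive dimension contribute zero. Hence $\iota$ has exactly two isolated fixed points.

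Choose the origin of $V$ above one of them. Then $\iota$ lifts to the map $x\mapsto -x$. This map normalises $\Gamma$, and conjugation by it preserves linear parts, so it commutes with $G$ on $T$. Thus $G$ acts freely on the set $T[2]$ of points with $x=-x$, which has $2^n$ elements.

A point $x\in T$ lies above a fixed point of $\iota$ if and only if $gx=-x$ for some $g\in G$. In that case, $g$ is unique, and the differential of $\iota$ at this point is the involution $-g$. So the fixed point is isolated if and only if $g=1$. Therefore the set of isolated fixed points is $T[2]/G$, and $2^n/|G|=2$.
\end{proof}

\begin{remark}
In the examples of Theorem~\ref{thm:main}, complex conjugation in all $n$ coordinates commutes with $G$. It induces an orientation-reversing isometric involution of $M$.
\end{remark}

\subsection{Dimension five}

Throughout this subsection, assume that $n=5$. Fix a decomposition of $V$ into rational $G$-stable subspaces that are irreducible over $\Q$, and call these subspaces the \emph{summands}. By Theorem~\ref{thm:reducible}, there is no summand of dimension $5$. We rule out the dimensions $4$, $3$ and $2$ in turn. We repeatedly use the fact that a group is not the union of two proper subgroups.

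\begin{lem}\label{lem:four}
There is no summand of dimension $4$.
\end{lem}

\begin{proof}
Suppose that $V=U\oplus W$, where $W$ is a summand of dimension $4$. By Lemma~\ref{lem:det}, $\det_U=\det_W\neq1$. In particular, $G$ acts faithfully on $W$. Let $K$ be the kernel of the action of $G$ on the circle $T_U$.

If $K=1$, then $G$ is dihedral. Then $W$ is the sum of two Galois conjugate two-dimensional representations, which have the same determinant. This gives $\det_W=1$, a contradiction.

So $K$ contains a minimal normal subgroup $N$ of $G$. Since $W$ is faithful and irreducible over $\Q$, we have $W^N=0$. On the other hand, by Lemma~\ref{lem:detect}, every element of $N$ fixes a nonzero vector of $W$. An element of $\GL_4(\Q)$ of prime order with a nonzero fixed vector has order $2$ or $3$. Hence $N$ is solvable by Burnside's $p^aq^b$ theorem, and so it is an elementary abelian $p$-group with $p\in\{2,3\}$. The complex characters of $N$ that occur in $W$ are non-trivial, and their kernels cover $N$.

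If $p=3$, these characters come in conjugate pairs, so there are at most two kernels, which is impossible. If $p=2$, then $G$ permutes the characters transitively, so there are $1$, $2$ or $4$ of them, and only $4$ is possible. No element of $N$ is sent to $-1$ by all four. By linear algebra over $\F_2$, some odd number of them have trivial product, and this number must be three. By transitivity, every three of them have trivial product. But then all four are equal, a contradiction.
\end{proof}

\begin{lem}\label{lem:three}
There is no summand of dimension $3$.
\end{lem}

\begin{proof}
Suppose that $V=U\oplus W$, where $U$ is a summand of dimension $3$ and $W$ is the sum of the other summands. The image of $G$ in $\GL(U)$ is one of the five cubic point groups. So it has a normal subgroup $N_0\cong(\Z/2)^2$ with $U^{N_0}=0$, and there is an element $g\in G$ of order $3$ whose image permutes the involutions of $N_0$ cyclically.

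Let $b\in G$ map to an involution of $N_0$. The commutator $[g,b]$ acts on $U$ as an involution of $N_0$. It acts on the plane $W$ as a product of two rotations of order dividing $3$, so $[g,b]^3$ is trivial on $W$. Taking conjugates, we obtain a normal subgroup $N\subset G$ that acts trivially on $W$ and maps isomorphically onto $N_0$.

We claim that $g$ acts trivially on $W$. The map
\[
T_U\to T_U,\qquad x\longmapsto\sum_{b\in N}(bx-x)
\]
is affine with linear part $-4$, so it has exactly $64$ zeros. Since $g$ normalises $N$, it permutes these zeros, and hence it fixes one of them. By Lemma~\ref{lem:detect}, $g$ fixes a nonzero vector of $W$. Since $g$ acts on $W$ as a rotation, the claim follows.

Let $\Delta$ be the kernel of the affine action of $\Gamma$ on $V/U$. Lifts of $g$ and of the elements of $N$ act on $V/U$ by translations, so their commutators lie in $\Delta$. Hence the image of $\Delta$ in $G$ contains $N$.

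Since $G$ has no invariants in $W$ or in $\bigwedge^2W$, the average of $\det(1-h|_W)$ over $h\in G$ is $1$. So some element of $\Gamma$ acts on $V/U$ as a non-trivial rotation about a point. A suitable power $\gamma$ of it acts as a rotation of prime order. The group $\Pi=\langle\Delta,\gamma\rangle$ then preserves a coset of $U$, and contains $\Delta$ as a normal subgroup of prime index. Both groups act freely, discretely and cocompactly on this coset, and both have $N_0$ in their holonomy. So both are fundamental groups of closed flat $3$-manifolds with first Betti number zero.

By Theorem~\ref{thm:three}, $\Pi$ has abelianisation $(\Z/4)^2$ and holonomy group $(\Z/2)^2$. Thus every homomorphism from $\Pi$ onto a group of prime order factors through its holonomy group. It follows that the holonomy group of $\Delta$ has order $2$, contradicting Theorem~\ref{thm:three}.
\end{proof}

From now on, every summand is a line or a plane, and there are at most two planes. By Lemma~\ref{lem:det}, $G$ acts on each plane through a dihedral group of order $6$, $8$ or $12$.

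\begin{lem}\label{lem:square}
The group $G$ acts on each two-dimensional summand through a dihedral group of order $8$.
\end{lem}

\begin{proof}
Let $W$ be the sum of the planes on which the image of $G$ has order $6$ or $12$, and let $U$ be the sum of the other summands. Suppose that $W\ne0$.

The Sylow $3$-subgroup $S$ of $G$ is normal. As an $\F_3[G]$-module under conjugation, it embeds in the sum of the characters $\det_P$, where $P$ runs over the summands in $W$. Some element of $S$ acts non-trivially on each of these planes. Now $S$ acts on $T_U$ by translations, and by Lemma~\ref{lem:detect}, this action is non-trivial. We obtain a nonzero $G$-equivariant map
\[
S\longrightarrow T_U[3]\cong\pr_U(L)/3\pr_U(L).
\]
So some $\det_P$ occurs in the reduction of $\pr_U(L)$ modulo $3$. Since $G$ acts on $U$ through a $2$-group, $U$ itself contains a line $\ell$ with character $\det_P$. Then $\det_{P\oplus\ell}=1$, contradicting Lemma~\ref{lem:det}.
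\end{proof}

\begin{lem}\label{lem:two}
There is no summand of dimension $2$.
\end{lem}

\begin{proof}
Suppose that there is one. Let $Z\subset G$ be the subgroup of elements that act as $\pm1$ on each plane and trivially on each line. By Lemma~\ref{lem:square}, $Z$ contains all squares in $G$, and so acts non-trivially on each plane. Hence $Z$ contains the element $z$ that acts as $-1$ on every plane.

We claim that $z$ acts trivially on the circle $T_\ell$, for every one-dimensional summand $\ell$. The group $Z$ acts on $T_\ell$ by translations, through a character $\lambda\colon Z\to\{\pm1\}$. Suppose that $\lambda(z)=-1$. Since there are at most two planes, $\lambda$ is the character by which $Z$ acts on one of them, say $P$. If $g\in G$ acts on $P$ as a quarter-turn, then $g^2$ acts non-trivially on $T_\ell$. So $g$ is not a reflection of $T_\ell$, and $\det_\ell(g)=1$. These elements $g$ generate $\ker(\det_P)$, so $\det_\ell$ is either trivial or equal to $\det_P$. Both possibilities contradict Lemma~\ref{lem:det}, which proves the claim.

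If there are two planes, the claim contradicts Lemma~\ref{lem:detect}. So $V=P\oplus U$, where $U=\ell_1\oplus\ell_2\oplus\ell_3$. By Lemma~\ref{lem:detect}, $z$ acts non-trivially on $T_U$, while it acts trivially on each $T_{\ell_j}$. Therefore
\begin{equation}\label{eq:nonsplit}
\pr_U(L)\neq\pr_{\ell_1}(L)\oplus\pr_{\ell_2}(L)\oplus\pr_{\ell_3}(L).
\end{equation}

By Lemma~\ref{lem:det}, the characters of the three lines are independent. For each $j$, choose $g_j\in G$ acting as $1$ on $\ell_j$ and as $-1$ on the other two lines, in such a way that $g_1g_2g_3=1$. Each $g_j$ acts on $P$ as a rotation, and they are not all quarter-turns. If $g_j$ acts on $P$ as $\pm1$, then Lemma~\ref{lem:split}, applied to $g_j$ or to $g_jz$, gives $\pr_{\ell_j}(L)\subset L$. By \eqref{eq:nonsplit}, this inclusion cannot hold for two values of $j$. So, after renumbering, $g_1$ and $g_2$ act on $P$ as quarter-turns, and $\pr_{\ell_3}(L)\subset L$.

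Let $h\in G$ act as $-1$ on $U$. Since $\det_V=1$, it acts on $P$ as a reflection. Applying Lemma~\ref{lem:split} to $h$ and to $hz$, we find that
\[
L=\Z e\oplus\Z e'\oplus L_{12}\oplus(L\cap\ell_3),
\]
where $e,e'\in P$ are eigenvectors of $h$ and $L_{12}=L\cap(\ell_1\oplus\ell_2)$. Thus
\[
T=T_P\times T_{\ell_1\oplus\ell_2}\times T_{\ell_3}.
\]
By \eqref{eq:nonsplit}, $L_{12}$ is not the sum of its intersections with $\ell_1$ and $\ell_2$.

The elements $hg_1$ and $hg_2$ are involutions. Each acts on $P$ as a reflection that exchanges $\Z e$ and $\Z e'$, and on $\ell_1\oplus\ell_2$ as a reflection with eigenspaces $\ell_1$ and $\ell_2$. By Lemma~\ref{lem:swap}, each has a fixed point on the first two factors of $T$. So both act on $T_{\ell_3}$ as the translation of order $2$.

Their product $g$ therefore acts trivially on $T_{\ell_3}$, and so does $gz$. But $g$ acts as $-1$ on $\ell_1\oplus\ell_2$ and as $\pm1$ on $P$. So one of $g$ and $gz$ acts as $-1$ on $P\oplus\ell_1\oplus\ell_2$, contradicting Lemma~\ref{lem:detect}.
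\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:dimensions}$]
For odd $n\ge7$, examples are given by Theorem~\ref{thm:main}. Conversely, let $M$ be a flat rational homology sphere of dimension $n<7$, so that $n\in\{1,3,5\}$. The case $n=1$ is trivial, and the case $n=3$ is Theorem~\ref{thm:three}. If $n=5$, then by Theorem~\ref{thm:reducible} and Lemmas~\ref{lem:four}, \ref{lem:three} and~\ref{lem:two}, every summand is a line. Hence $G$ is abelian, and $M$ is a Hantzsche--Wendt manifold by Theorem~\ref{thm:order}$(i)$.
\end{proof}

\end{document}
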